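\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\act}{\overset{act}{\longleftrightarrow}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title{\bf Sharp and mean-square correlation inequalities for Gibbs fields,\\ and uniqueness in spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the sharp form of Gandolfi's random-cluster correlation inequality. For Ising spin glasses we then prove a mean-square inequality which retains the cancellations that connectivity bounds discard. On any graph and in any external field, squared correlations are bounded on average by a sum over self-avoiding paths with bond weights $\tanh^2(\beta J)$.

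As a consequence, the Edwards--Anderson model on $\Z^d$ with symmetric couplings has almost surely a unique Gibbs state if $\kappa_d\,\EE\tanh^2(\beta J)<1$, where $\kappa_d\le 2d-1$ is the connective constant. For $\pm1$ couplings this extends the uniqueness range from $\beta$ of order $1/d$ to $\beta\le 1/\sqrt{2d}$, and to $\beta\le0.71$ in dimension two.
\end{abstract}

\section{Introduction}

For Ising ferromagnets, spin correlations are connection probabilities in the FK representation \cite{FK72}. Gandolfi \cite[Theorem 3.1]{G18} showed that one half of this statement survives for every Gibbs field $\mu$. If the events $\mathcal A,\mathcal A'$ are supported on the vertex sets $A,B$, then
\begin{equation}\label{old}
|\mu(\mathcal A\cap\mathcal A')-\mu(\mathcal A)\mu(\mathcal A')|\le \overline P(A\act B),
\end{equation}
where $\overline P$ is a law of active hyperbonds built from two copies of the field. His main application is to the Edwards--Anderson (EA) spin glass, whose Gibbs state is unique if the blue bonds of \cite{MNS08} do not percolate.

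In this paper we improve both the inequality and the application. For general Gibbs fields, the right side of \eqref{old} can be halved, and without the factor $1/2$ it bounds a total variation distance (Theorem \ref{sharp}). Both bounds are attained by ferromagnets, so a larger gain has to come from frustration.

Our main inequality (Theorem \ref{main}) obtains such a gain. For independent symmetric couplings $J_e$ and arbitrary external fields, its two-point case reads
\begin{equation}\label{new}
\EE\,\Cov(\omega_x,\omega_y)^2\le\sum_{\gamma:x\to y}\ \prod_{e\in\gamma}\EE\tanh^2(\beta J_e),
\end{equation}
with the sum running over self-avoiding paths. A bond now contributes at order $\beta^2$, whereas it is active with probability of order $\beta$.

From this inequality we deduce that the EA model on $\Z^d$ has almost surely a unique Gibbs state whenever
\begin{equation}\label{cond}
\kappa_d\,\EE\tanh^2(\beta J)<1
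\end{equation}
(Theorem \ref{unique}). No moment assumption is needed, and boundary conditions may depend on the couplings.

The best earlier uniqueness results that we know are those of Newman \cite{N94}, who reached the critical point of the corresponding ferromagnet, and De Santis \cite{DS01}, who showed that the uniqueness region is strictly larger. For $\pm1$ couplings the comparison is as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & $d=2$ & $d=3$ & $d\to\infty$\\ \hline
ferromagnetic critical $\beta$ & $0.4407$ & $0.2217$ (numerical) & $\sim1/(2d)$\\
$\beta$ reached by \eqref{cond} & $0.71$ & $0.496$ & $\sim1/\sqrt{2d}$
\end{tabular}
\end{center}
Mean-square decay at high temperature goes back to Fr\"ohlich and Zegarlinski \cite{FZ87}, who also obtained uniqueness in the weak sense, that is, among boundary conditions independent of the couplings. Recently Pei \cite{P26} bounded the zero-field spin-glass susceptibility, uniformly in $d$, up to $\beta\approx0.741/\sqrt{2d}$ for $\pm1$ couplings. Inequality \eqref{new} replaces $0.741$ by any constant less than $1$, and we show that $1$ is optimal (Proposition \ref{chi}).

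Several ingredients have a history. Theorem \ref{sharp} is a short application of cluster swapping \cite{B93,Sh05,BG13,G18}. The ferromagnetic model for \eqref{new} is Fisher's bound \cite{F67}, and pinning spins along a path recalls Weitz's tree \cite{W06}. Fourier analysis in the couplings of the EA model is used in \cite{C23}. The cutting step in the proof of Theorem \ref{unique} was suggested by the locally reversible channels of \cite{BK19,SH25}.

We do not prove that the critical temperature is zero in dimension two. Nor can we replace the path sum in \eqref{new} by a percolation probability; see Section \ref{sg}.

\section{Preliminaries}

We write $\|\mu-\mu'\|_A$ for the total variation distance between the marginals on $A$, and $\osc X=\max X-\min X$.

\subsection{Non overlap distributions and active hyperbonds}

We recall the construction of \cite{G18}. Let $\mu$ be a Gibbs distribution on $F^\La$, with $\La$ and $F\subset\mathbb R$ finite, and with hyperbonds $b\subset\La$. Take independent samples $\omega,\omega'$ from $\mu$ and put $\sigma=\omega+\omega'$. Given $\sigma$, the configuration $\omega$ lies in $\Omega(\sigma)=\prod_i\{a\in F:\sigma_i-a\in F\}$.

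A symmetric random cluster representation writes the conditional law of $\omega$ as a multiple of
\[
\sum_\eta\nu^\sigma(\eta)\prod_b\mathbb I_{\omega_b\in\eta_b}.
\]
Here $\nu^\sigma$ is a probability, and each $\eta_b\subseteq\Omega_b(\sigma)$ is invariant under $\omega_b\mapsto\sigma_b-\omega_b$. The summands define a joint law of $(\sigma,\eta,\omega)$. The hyperbond $b$ is {\bf active} if $\eta_b\ne\Omega_b(\sigma)$, and $\overline P$ is the law of the set of active hyperbonds.

\subsection{Random signs and path sums}

On a finite simple graph with vertex set $V$ consider
\[
\mu(\omega)=\frac1Z\exp\Big(\sum_{e=\{x,y\}}J_e\omega_x\omega_y+\sum_xh_x\omega_x\Big),\qquad\omega\in\{-1,1\}^V .
\]
The inverse temperature is absorbed in $J$, and the fields $h_x\in\mathbb R$ are arbitrary but not random. Let $J_e=\epsilon_ea_e$, with amplitudes $a_e\ge0$ and independent fair signs $\epsilon_e$. The symbol $\E$ denotes the average over the signs at fixed amplitudes. When the $J_e$ are independent symmetric variables, $\EE$ denotes the full average.

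For $\xi\in\{-1,1\}^A$ we write $\mu^\xi=\mu(\cdot\,|\,\omega_A=\xi)$, and say that $A$ is {\bf pinned} to $\xi$. For a subset $\La$ of a possibly infinite graph, $\mu_\La$ is the distribution in $\La$ with free boundary condition, and $\mu_\La^\tau$ the one with boundary condition $\tau$.

For disjoint $A,B$, let $\Gamma(A,B)$ be the set of self-avoiding paths $(x_0,\dots,x_n)$ with $x_0\in A$, $x_n\in B$ and no other vertex in $A\cup B$. Put
\[
p_e=\tanh^2a_e,\qquad p(\gamma)=\prod_{e\in\gamma}p_e,\qquad W(A,B)=\sum_{\gamma\in\Gamma(A,B)}p(\gamma).
\]
Thus $W(A,B)$ is the expected number of open paths in independent percolation with parameters $p_e$.

\subsection{Three distances}

For $P,Q\ge0$ define
\[
\delta_0(P,Q)=|P-Q|,\qquad\delta_1(P,Q)=|\sqrt P-\sqrt Q|,\qquad\delta_2(P,Q)=\frac{|\sqrt P-\sqrt Q|}{\sqrt P+\sqrt Q}.
\]
The last one is used only for $P,Q>0$. Let $\epsilon^T$ denote $\epsilon$ with the signs in $T$ reversed.

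\begin{lemma}\label{poinc}
For $k\in\{0,1,2\}$, every function $G$ of the signs with values in the domain of $\delta_k$, and every set $T$ of bonds,
\[
\E\,\delta_k\big(G(\epsilon),G(\epsilon^T)\big)^2\le\sum_{e\in T}\E\,\delta_k\big(G(\epsilon),G(\epsilon^{\{e\}})\big)^2 .
\]
\end{lemma}
\begin{proof}
Each $\delta_k$ has the form $\|\Theta(P)-\Theta(Q)\|$ with $\Theta$ taking values in a Hilbert space. For $k=0,1$ this is clear. For $k=2$ take $\Theta(P)(s)=\sqrt{2Ps}\,e^{-s\sqrt P}$ in $L^2(0,\infty)$, for which $\langle\Theta(P),\Theta(Q)\rangle=2\sqrt{PQ}/(\sqrt P+\sqrt Q)^2$.

Expand $\Theta(G(\epsilon))=\sum_Sv_S\prod_{e\in S}\epsilon_e$. The left side equals $4\sum_{|S\cap T|\text{ odd}}\|v_S\|^2$, and the right side equals $4\sum_S|S\cap T|\,\|v_S\|^2$.
\end{proof}

The next lemma says that a bond contracts all three distances. The case $k=2$ is a form of Birkhoff's contraction of the projective metric.

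\begin{lemma}\label{contr}
Let $a\ge0$, $g\in\mathbb R$, $\alpha_\pm=(1+\tanh(g\pm a))/2$ and $P_\pm=\alpha_\pm P+(1-\alpha_\pm)Q$. Then $\delta_k(P_+,P_-)\le(\tanh a)\,\delta_k(P,Q)$ for $k=0,1,2$.
\end{lemma}
\begin{proof}
Put $s=\sqrt{\alpha_+(1-\alpha_-)}$ and $s'=\sqrt{\alpha_-(1-\alpha_+)}$. Then $s/s'=e^{2a}$, so that
\[
|P_+-P_-|=(s^2-s'^2)|P-Q|=(\tanh a)(s+s')^2|P-Q| .
\]
By Cauchy--Schwarz, $s+s'\le1$, $\sqrt{P_+}\ge s\sqrt P+s'\sqrt Q$ and $\sqrt{P_-}\ge s'\sqrt P+s\sqrt Q$. Hence $\sqrt{P_+}+\sqrt{P_-}\ge(s+s')(\sqrt P+\sqrt Q)$. Since $\delta_k(P,Q)=|P-Q|/(\sqrt P+\sqrt Q)^k$ for $P\neq Q$, the claim follows on dividing.
\end{proof}

\section{Main results}

\subsection{Correlation inequalities}

We begin with arbitrary Gibbs fields.

\begin{theorem}\label{sharp}
Let $A,B\subset\La$ be disjoint, and let $\mu|_A,\mu|_B$ be the marginals of $\mu$. For any symmetric representations, and functions $X$ of $\omega_A$ and $Y$ of $\omega_B$,
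\[
\big\|\mu-\mu|_A\otimes\mu|_B\big\|_{A\cup B}\le\overline P(A\act B),\qquad
|\Cov(X,Y)|\le\tfrac12\osc X\,\osc Y\;\overline P(A\act B).
\]
In particular \eqref{old} holds with a factor $1/2$. For zero-field Ising ferromagnets with the FK representation, both are equalities when $A=\{x\}$, $B=\{y\}$, $X=\omega_x$, $Y=\omega_y$.
\end{theorem}
\begin{proof}
Let $C$ consist of $B$ and the vertices actively connected to it. Exchange $\omega$ and $\omega'=\sigma-\omega$ on $C$, and call the resulting first copy $\hat\omega$. Given $(\sigma,\eta)$, the configuration $\omega$ is uniform among those compatible with $\eta$. Every active hyperbond lies in $C$ or is disjoint from it, so the exchange permutes these configurations. It therefore preserves the joint law.

If $A$ is not connected to $B$, then $\hat\omega_{A\cup B}=\omega_A\omega'_B$. The two sides have laws $\mu|_{A\cup B}$ and $\mu|_A\otimes\mu|_B$, which proves the first bound.

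Next, $2\Cov(X,Y)$ is the mean of $(X(\omega)-X(\omega'))(Y(\omega)-Y(\omega'))$. If $A$ is not connected to $B$, the exchange reverses the sign of this product, so that event contributes zero. This proves the second bound.

In the ferromagnetic example the product equals $4$ when $x\act y$. Hence $\Cov(\omega_x,\omega_y)=2\overline P(x\act y)$, and the total variation distance is half of this covariance.
\end{proof}

We now turn to random signs. Given $\xi\in\{-1,1\}^A$ and $\gamma=(x_0,\dots,x_n)\in\Gamma(A,B)$, let $\mu^{\gamma,\pm}$ be obtained from $\mu^\xi$ by pinning $x_1,\dots,x_{n-1}$ to $+1$ and $x_n$ to $\pm1$.

\begin{theorem}\label{main}
Let $A,B$ be disjoint, let $\xi,\xi'\in\{-1,1\}^A$, and let $f\ge0$ be a function of $\omega_B$, with $f>0$ if $k=2$. Then for $k=0,1,2$
\begin{equation}\label{path}
\E\,\delta_k\big(\mu^\xi(f),\mu^{\xi'}(f)\big)^2\le\sum_{\gamma\in\Gamma(A,B):\ \xi_{x_0}\ne\xi'_{x_0}}p(\gamma)\;\E\,\delta_k\big(\mu^{\gamma,+}(f),\mu^{\gamma,-}(f)\big)^2 .
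\end{equation}
Consequently, for $f>0$, and with $\tau$ ranging over $\{-1,1\}^B$,
\begin{equation}\label{ratio}
\E\,\delta_2\big(\mu^\xi(f),\mu^{\xi'}(f)\big)^2\le W(A,B),\qquad
\E\sum_\tau\Big(\sqrt{\mu^\xi(\tau)}-\sqrt{\mu^{\xi'}(\tau)}\Big)^2\le2W(A,B).
\end{equation}
For events $\mathcal A,\mathcal A'$ supported on $A,B$,
\begin{equation}\label{events}
\E\big(\mu(\mathcal A\cap\mathcal A')-\mu(\mathcal A)\mu(\mathcal A')\big)^2\le2^{|A|-5}\,W(A,B),
\end{equation}
and in particular $\E\Cov(\omega_x,\omega_y)^2\le W(\{x\},\{y\})$ for $x\ne y$. All this remains true if the signs of the bonds contained in $B$ are held fixed.
\end{theorem}

The two-point bound gives \eqref{new} on averaging over the amplitudes. It is an equality on trees in zero field.

\begin{proof}
Let $T$ be the set of bonds joining $\{x\in A:\xi_x\ne\xi'_x\}$ to $V\setminus A$, and let $G(\epsilon)=\mu^\xi(f)$. A pinned spin $x$ acts on a free neighbour $y$ only through the product $\epsilon_{xy}\xi_x$. Therefore $\mu^{\xi'}(f)=G(\epsilon^T)$, and Lemma \ref{poinc} applies.

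Fix $e=\{x,y\}\in T$ with $x\in A$. Let $P_y$ and $Q_y$ be the means of $f$ under $\mu^\xi$ with $y$ pinned to $+1$ and to $-1$. They do not depend on $\epsilon_e$. Moreover
\[
G=\alpha P_y+(1-\alpha)Q_y,\qquad\alpha=\mu^\xi(\omega_y=1)=\tfrac12\big(1+\tanh(g+\xi_x\epsilon_ea_e)\big),
\]
where $g$ does not depend on $\epsilon_e$ either. Lemmas \ref{poinc} and \ref{contr} now give
\[
\E\,\delta_k\big(\mu^\xi(f),\mu^{\xi'}(f)\big)^2\le\sum_{e=\{x,y\}\in T}p_e\,\E\,\delta_k(P_y,Q_y)^2 .
\]
If $y\in B$, the term is the one of $\gamma=(x,y)$ in \eqref{path}. Otherwise the expectation in it has the form of the left side, with $A\cup\{y\}$ in place of $A$ and two configurations that differ only at $y$. Induction on $|V\setminus(A\cup B)|$ proves \eqref{path}. No sign of a bond contained in $B$ was ever reversed, so these signs may be held fixed.

The first bound in \eqref{ratio} follows from $\delta_2\le1$. For the second, apply \eqref{path} with $k=1$ to the indicator of $\tau$, use $\delta_1(P,Q)^2\le P+Q$, and sum over $\tau$.

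For \eqref{events} put $u(\xi)=\mu^\xi(\mathcal A')$. The covariance is at most $\frac14\osc u$ in absolute value, and
\[
(\osc u)^2\le2^{-|A|}\sum_{\xi,\xi'}(u(\xi)-u(\xi'))^2 .
\]
Apply \eqref{path} with $k=0$ and $\delta_0\le1$. Each path occurs for half of the $4^{|A|}$ pairs, so $\E(\osc u)^2\le2^{|A|-1}W(A,B)$. Finally, $\Cov(\omega_x,\omega_y)$ is four times the covariance of the events $\omega_x=1$ and $\omega_y=1$.
\end{proof}

\begin{corollary}\label{tv}
Let $f>0$ be a function of $\omega_B$, and let $\mu_f=f\mu/\mu(f)$. With the signs in $B$ either fixed or averaged,
\[
\text{\rm(a)}\ \ \E\|\mu_f-\mu\|_A\le2^{|A|+2}\sqrt{W(A,B)},\qquad
\text{\rm(b)}\ \ \E\max_{\xi,\xi'}\|\mu^\xi-\mu^{\xi'}\|_B\le2^{|A|+1}\sqrt{W(A,B)} .
\]
\end{corollary}
\begin{proof}
Let $D=\max_{\xi,\xi'}\delta_2(\mu^\xi(f),\mu^{\xi'}(f))$, so that $\E D^2\le4^{|A|}W(A,B)$. Then
\[
\frac{\mu_f(\xi)}{\mu(\xi)}=\frac{\mu^\xi(f)}{\mu(f)}\ge\Big(\frac{1-D}{1+D}\Big)^2\ge1-4D ,
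\]
which gives (a). For (b), the square of the total variation distance is at most the sum over $\tau$ in \eqref{ratio}. Bound the maximum of these squares by their sum over $\xi,\xi'$.
\end{proof}

\subsection{Conditions for extremality and uniqueness}

From now on the couplings are i.i.d.\ and symmetric, and $p=\EE\tanh^2J_e$.

\begin{corollary}\label{extr}
On a connected infinite graph with degrees at most $\Delta$, suppose that $(\Delta-1)p<1$. Then almost surely the free distributions on increasing balls converge to an extremal Gibbs distribution.
\end{corollary}
\begin{proof}
Let $\La_n$ be the balls and let $A$ be finite. The mean weight of all self-avoiding paths from $A$ that reach distance $n$ from the centre decays exponentially in $n$. The marginal of $\mu_{\La_{n+1}}$ on $\La_n$ is $(\mu_{\La_n})_f$, where $f$ involves only spins at distance $n$ and couplings not contained in $\La_n$. By Corollary \ref{tv}(a), $\EE\|\mu_{\La_{n+1}}-\mu_{\La_n}\|_A$ is summable. So an almost sure limit $\mu$ exists.

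Corollary \ref{tv}(b) passes to $\mu$ for finite $B\subset\La_n^c$, and then to $B=\La_n^c$ by monotone convergence. Hence, almost surely, all the $\mu^\xi$ agree on tail events, for every finite $A$. Tail events are thus independent of cylinder events, and so they are trivial.
\end{proof}

Uniqueness is harder, because the worst boundary condition depends on the signs. On trees it can fail under the hypothesis of Corollary \ref{extr} (Section \ref{tree}).

Let $\La_r=[-r,r]^d\cap\Z^d$ and $\La_r(x)=x+\La_r$. Let $\kappa_d$ be the exponential growth rate of the number of self-avoiding paths from the origin of $\Z^d$.

\begin{theorem}\label{unique}
Let $d\ge2$ and $\kappa_d\,p<1$. There are $c,\alpha>0$ such that, for all external fields and all large $L$,
\[
\EE\,\sup_\tau\big\|\mu^\tau_{\La_L}-\mu_{\La_L}\big\|_{\La_{L/2}}\le e^{-cL^\alpha}.
\]
In particular, the Gibbs distribution on $\Z^d$ is almost surely unique.
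\end{theorem}

This is weak mixing in expectation in the sense of \cite{B97}. The proof compares $\mu^\tau_{\La_L}$ with free distributions through relative entropy. Step 2 shows that the entropy bounds the number of blocks which feel the boundary condition. Step 3 shows that the entropy inside a shell is bounded by the number of such blocks in that shell. Since there are many shells to choose from, the two bounds combine into a contraction.

\begin{proof}
The last assertion follows from the estimate by the Borel--Cantelli lemma and the DLR equations. Throughout, $L$ is large and the constants $c,C$ depend only on $d$ and $p$.

\medskip\noindent{\bf Step 1: scales and amplitudes.}
Let $1/\alpha=4\big(1+d(d+2)(d+1)^2\big)$, and set
\[
\ell=\lfloor L^\alpha\rfloor,\qquad R=\ell^{d+2},\qquad R_1=R^{d+1},\qquad R_2=R_1^{d+1},\qquad M=(2R_2+3)^d .
\]
Then $\ell M\le CL^{1/4}$. Choose $c_0>0$ with $\kappa_dp<e^{-2c_0}$. By Markov's inequality, with probability at least $1-CL^de^{-c_0\ell}$ the amplitudes satisfy
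\begin{equation}\label{good}
\sum_{\gamma\text{ self-avoiding from }x,\ |\gamma|\ge n}p(\gamma)\le e^{-c_0n}\qquad\text{for all }x\in\La_L,\ n\ge\ell .
\end{equation}
Fix such amplitudes. In every subgraph of $\La_L$ we then have $W(A,B)\le|A|e^{-c_0n}$ whenever $A$ and $B$ are at distance at least $n\ge\ell$.

Call a bond heavy if $p_e>e^{-c_0}$. The other bonds have $a_e\le a_*$, where $\tanh^2a_*=e^{-c_0}$. By \eqref{good}, no self-avoiding path of $\ell$ heavy bonds starts in $\La_L$. For an integer $s\in[0.6L,0.9L]$, let $V_s$ consist of $\La_s$ and all vertices joined to it by heavy paths. Let $S_s$ be the set of bonds leaving $V_s$. These sets do not depend on the signs. Moreover $\La_s\subseteq V_s\subseteq\La_{s+\ell}$, and $a_e\le a_*$ for $e\in S_s$.

Fix the signs and any $\tau$, and write $\lambda=\mu^\tau_{\La_L}$. Let $D_s$ be the relative entropy of $\lambda$ with respect to $\mu_{V_s}$, both restricted to $\La_{s-\ell-1}$. On $V_s$ the density of $\lambda$ with respect to $\mu_{V_s}$ is at most $e^{2a_*|S_s|}$, so
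\begin{equation}\label{start}
D_s\le CL^d .
\end{equation}
A nonnegative function of the signs will be called {\bf negligible} if it does not depend on $\tau$ and its mean is at most $e^{-c\ell}$. Only polynomially many (in $L$) such error terms occur below. We let $\mathcal E$ denote one negligible variable which dominates them all.

\medskip\noindent{\bf Step 2: blocks which feel their boundary condition.}
For $x$ with $\La_{R_2+1}(x)\subseteq\La_L$ put
\[
\phi_x(\omega)=\big\|\mu^\omega_{\La_{R_2}(x)}-\mu_{\La_{R_2}(x)}\big\|_{\La_R(x)}\in[0,1].
\]
This function depends only on the signs in $\La_{R_2+1}(x)$ and the spins in $\La_{R_2+1}(x)\setminus\La_{R_2}(x)$. Let $U=\La_{R_1}(x)$, and let $\E_U$ average only the signs of bonds contained in $U$.

Apply Corollary \ref{tv}(a) in the graph $\La_{R_2}(x)$, with $A=\La_R(x)$, $B=\La_{R_2}(x)\setminus\La_{R_1-1}(x)$, and $f$ the Boltzmann factor of the boundary condition. Since $|A|=o(R_1)$, we get
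\begin{equation}\label{one}
\E_U\,\phi_x(\omega)\le2^{|A|+2}\big(|A|e^{-c_0(R_1-R)}\big)^{1/2}\le e^{-\ell}
\end{equation}
for every $\omega$ and all values of the remaining signs.

Now let $V\subseteq\La_L$, and let $X$ be a set of vertices whose boxes $\La_{R_2+1}(x)$ are disjoint and contained in $V$. Let $\pi$ be $\mu_V$ with some spins outside these boxes pinned. None of these choices may depend on the signs. We claim that
\begin{equation}\label{many}
\E\,\pi\Big(\prod_{x\in X}\phi_x\Big)\le(3e^{-\ell})^{|X|}.
\end{equation}
We argue by induction on $|X|$, for all such $\pi$ at once. Pick $x\in X$ and let $\Phi=\prod_{x'\ne x}\phi_{x'}$. Let $B$ be the set of unpinned vertices of $V\setminus\La_{R_2}(x)$. Then $\Phi$ depends only on spins and signs in $B$. Write $\pi^\zeta$ for $\pi$ with $U$ pinned to $\zeta$, and $\pi^+$ when $\zeta\equiv1$. For each configuration $\rho$ on $B$,
\[
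\pi(\rho)\le\max_\zeta\pi^\zeta(\rho)\le2\pi^+(\rho)+2\sum_\zeta\delta_1\big(\pi^+(\rho),\pi^\zeta(\rho)\big)^2 .
\]
Multiply by $\phi_x(\rho)\Phi(\rho)$, sum over $\rho$, and average.

Neither $\pi^+(\rho)$ nor $\Phi$ depends on the signs in $U$. By \eqref{one} and the induction hypothesis, the first term contributes at most $2e^{-\ell}\,\E\pi^+(\Phi)\le2e^{-\ell}(3e^{-\ell})^{|X|-1}$.

In the second term use $\phi_x\le1$. Then apply \eqref{path} with $k=1$ and $f$ the indicator of $\rho$, holding the signs in $B$ fixed; here $A$ consists of $U$ and the vertices already pinned. As $\delta_1(P,Q)^2\le P+Q$, the contribution is at most
\[
2^{|U|+1}\sum_{\gamma\in\Gamma(U,B)}p(\gamma)\;\E\big[\pi^{\gamma,+}(\Phi)+\pi^{\gamma,-}(\Phi)\big],
\]
where the paths avoid the vertices already pinned. Such a path ends on leaving $\La_{R_2}(x)$. So the newly pinned vertices all lie in $\La_{R_2+1}(x)$, and the induction hypothesis applies to $\pi^{\gamma,\pm}$. Since $|U|=o(R_2)$, we have $2^{|U|+2}|U|e^{-c_0(R_2-R_1)}\le e^{-\ell}$. This proves \eqref{many}.

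As $e^u\le1+2u$ on $[0,1]$, Jensen's inequality and \eqref{many} give
\[
\E\log\mu_{V_s}\Big(\exp\sum_{x\in X}\phi_x\Big)\le6e^{-\ell}|X| .
\]
For a function $\psi$ of the spins in $\La_{s-\ell-1}$, the entropy inequality states that $\lambda(\psi)\le D_s+\log\mu_{V_s}(e^\psi)$. Apply it to $\psi=\sum_{x\in X}\phi_x$, where $X$ is one of the $M$ residue classes modulo $2R_2+3$ in $\La_{s-\ell-R_2-2}$. Summing over the classes,
\begin{equation}\label{count}
\sum_{x\in\La_{s-\ell-R_2-2}}\lambda(\phi_x)\le MD_s+\mathcal E .
\end{equation}

\medskip\noindent{\bf Step 3: cutting along a shell.}
We show that
\begin{equation}\label{cut}
D_s\le C\sum_{x\in\La_{s+\ell}\setminus\La_{s-1}}\lambda(\phi_x)+\mathcal E,\qquad\qquad
\|\mu_{V_s}-\mu_{\La_L}\|_{\La_{s-\ell-1}}\le\mathcal E .
\end{equation}
For $e\in S_s$ let $x_e\in\La_{s+\ell}\setminus\La_{s-1}$ be its endpoint in $V_s$, and let $B_e=\La_\ell(x_e)$. Colour $e$ by its direction from $x_e$ and by the residue of $x_e$ modulo $2\ell+3$. This uses $N=2d(2\ell+3)^d$ colours. Boxes $B_e$ of one colour are disjoint and not adjacent.

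Let $H_i$ be the exponent in the definition of $\lambda$, with the bonds of colours $1,\dots,i$ deleted. We use the following Markov kernels.
\begin{itemize}
\item $T_i$ resamples the boxes of colour $i$ from the conditional distribution given by $H_i$.
\item $T_i'$ resamples the same boxes using $H_{i-1}$.
\item $T_*$ replaces the spins in $V_s$ by an independent sample from $\mu_{V_s}$.
\end{itemize}
For $e$ of colour $i$, let $g_e(\omega)$ be the logarithm of the ratio of the partition functions in $B_e$ for $H_i$ and for $H_{i-1}$, with boundary condition $\omega$. Then $|g_e|\le a_*$, and $g_e$ depends only on spins adjacent to $B_e$. Let $G_i$ be the sum of the $g_e$ of colour $i$. None of these kernels and functions depends on $\tau$.

For a distribution $m$ of the spins in $\La_L$ put $\mathcal P_i(m)=m(H_i)+\mathrm{Ent}(m)$, where $\mathrm{Ent}$ is the Shannon entropy. By the variational principle, $\lambda$ maximizes $\mathcal P_0$, the kernel $T_i$ does not decrease $\mathcal P_i$, and $T_i'$ does not decrease $\mathcal P_{i-1}$. Conditioning on the spins outside the boxes of colour $i$ gives $\mathcal P_i(mT_i)=\mathcal P_{i-1}(mT_i')+m(G_i)$. Hence
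\begin{equation}\label{var}
\mathcal P_i(mT_i)\ge\mathcal P_{i-1}(m)+m(G_i),\qquad\mathcal P_{i-1}(mT_i')\ge\mathcal P_i(m)-m(G_i).
\end{equation}
We now cut the bonds, refresh the inside, and restore the bonds:
\[
\lambda_0=\lambda,\qquad\lambda_i=\lambda_{i-1}T_i,\qquad\lambda_N'=\lambda_NT_*,\qquad\lambda'_{i-1}=\lambda_i'T_i' .
\]
Under $H_N$ the set $V_s$ does not interact with its complement. By subadditivity of entropy, $\mathcal P_N(\lambda_N')-\mathcal P_N(\lambda_N)$ is at least the relative entropy of $\lambda_N|_{V_s}$ with respect to $\mu_{V_s}$. This is at least $D_s$, because no $B_e$ meets $\La_{s-\ell-1}$. Summing \eqref{var} and using $\mathcal P_0(\lambda_0')\le\mathcal P_0(\lambda)$, we obtain
\begin{equation}\label{psi}
D_s\le\sum_{i=1}^N\big[\lambda_i'(G_i)-\lambda_{i-1}(G_i)\big]=\sum_{e\in S_s}\lambda(\Psi_e),
\end{equation}
where, for $e$ of colour $i$,
\[
\Psi_e=T_1\cdots T_NT_*T_N'\cdots T_{i+1}'\,g_e-T_1\cdots T_{i-1}\,g_e .
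\]
We have $|\Psi_e|\le2a_*$. Each $T_j$ or $T_j'$ enlarges the support of a function by at most $2\ell+1$ in the sup norm, and $T_*$ does not enlarge it. Since $N=O(\ell^d)$, the function $\Psi_e$ is supported in $\La_R(x_e)$.

It remains to compare $\lambda$ with the free distribution. Let $\mu_i$ be the free distribution in $\La_L$ with colours $1,\dots,i$ deleted, so that $\mu_0=\mu_{\La_L}$. By the DLR equations in $\La_{R_2}(x_e)$,
\begin{equation}\label{comp}
|\lambda(\Psi_e)-\mu_0(\Psi_e)|\le4a_*\|\lambda-\mu_0\|_{\La_R(x_e)}\le4a_*\big(\lambda(\phi_{x_e})+\mu_0(\phi_{x_e})\big).
\end{equation}
The term $\mu_0(\phi_{x_e})$ is negligible by \eqref{many}.

Let $\theta_i$ be the total variation distance between $\mu_{i-1}$ and $\mu_i$ outside the boxes of colour $i$. Delete the bonds of colour $i$ one at a time. The distributions before and after deleting $e$ are mixtures of the same four distributions, obtained by pinning the endpoints of $e$. Corollary \ref{tv}(b), with $A=e$ and $B=\La_L\setminus B_e$, therefore shows that $\theta_i$ is negligible. As $\mu_N|_{V_s}=\mu_{V_s}$, this proves the second bound in \eqref{cut}.

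Furthermore, $\mu_{i-1}T_i$ is within $\theta_i$ of $\mu_i$ in total variation, $\mu_iT_i'$ is within $\theta_i$ of $\mu_{i-1}$, and $\mu_NT_*=\mu_N$. For $e$ of colour $i$ we also have $|\mu_i(g_e)-\mu_{i-1}(g_e)|\le2a_*\theta_i$. Telescoping gives $|\mu_0(\Psi_e)|\le4a_*\sum_j\theta_j$, which is negligible. Together with \eqref{psi} and \eqref{comp}, this proves the first bound in \eqref{cut}.

\medskip\noindent{\bf Step 4: iteration.}
Let $w=\lfloor\sqrt L\rfloor$ and $s\in[0.6L+w,0.9L]$. For the integers $s'\in[s-w,s-w/2]$, the shells $\La_{s'+\ell}\setminus\La_{s'-1}$ lie in $\La_{s-\ell-R_2-2}$. Each vertex belongs to at most $\ell+1$ of them. By \eqref{count} and \eqref{cut}, one of these $s'$ satisfies
\[
D_{s'}\le\frac{C\ell}{w}(MD_s+\mathcal E)+\mathcal E\le\tfrac12D_s+2\mathcal E .
\]
The choice of $s'$ may depend on $\tau$ and the signs, but $\mathcal E$ is the same for all choices. Start from $\lfloor0.9L\rfloor$ and repeat $n=\lfloor w/4\rfloor$ times. By \eqref{start}, we reach some $s\ge0.6L$ with $D_s\le C2^{-n}L^d+4\mathcal E$. Pinsker's inequality and the second bound in \eqref{cut} yield
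\[
\|\lambda-\mu_{\La_L}\|_{\La_{L/2}}\le\big(C2^{-n}L^d+4\mathcal E\big)^{1/2}+\mathcal E .
\]
The right side does not depend on $\tau$, and its mean is at most $e^{-c\ell}$. Adding the probability that \eqref{good} fails completes the proof.
\end{proof}

\section{Applications and related works}

\subsection{The Cayley tree}\label{tree}

Take couplings $\pm\beta$ and zero field on the $\Delta$-regular tree, and put $t=\tanh\beta$. A change of gauge turns this model into the ferromagnet.

In the FK representation of the non overlap distributions, the active cluster of a non overlap vertex grows as a Galton--Watson tree. Each child is present with probability $\big(\frac{1+t}2\big)^2(1-e^{-4\beta})=t$. So the connectivity bound gives no extremality once $(\Delta-1)t>1$, which is also where uniqueness fails.

Corollary \ref{extr} gives extremality of the free state for $(\Delta-1)t^2<1$. The free state is known to be extremal exactly when $(\Delta-1)t^2\le1$ \cite{BRZ95}. Hence the constant in the corollary cannot be improved.

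\subsection{The spin-glass susceptibility}

Let $\chi=\sum_x\EE\,\mu(\omega_0\omega_x)^2$ for the zero-field model on a $d$-dimensional torus of side at least $3$. Inequality \eqref{new} gives the Bethe lattice bound
\begin{equation}\label{bethe}
\chi\le\frac{1+p}{1-(2d-1)p}\qquad\text{if }(2d-1)p<1 .
\end{equation}
It is asymptotically exact in high dimension.

\begin{proposition}\label{chi}
Let the couplings be $\pm b/\sqrt{2d}$, with $b>0$ fixed. As $d\to\infty$, along any sequence of tori, $\chi\to1/(1-b^2)$ if $b<1$, and $\chi\to\infty$ if $b\ge1$.
\end{proposition}
\begin{proof}
Put $t=\tanh(b/\sqrt{2d})$. In view of \eqref{bethe}, it suffices to prove $\liminf\chi\ge\sum_{n\ge0}b^{2n}$ along every subsequence on which $\chi$ is bounded.

For a self-avoiding path $\gamma=(0,x_1,\dots,x_n)$ with bonds $e_1,\dots,e_n$, let $c(\gamma)=\E[\epsilon_{e_1}\cdots\epsilon_{e_n}\,\mu(\omega_0\omega_{x_n})]$. By Parseval's identity, $\chi\ge1+\sum_\gamma c(\gamma)^2$.

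For $T\subseteq\{1,\dots,n\}$ put $\omega_T=\prod_{i\in T}\omega_{x_{i-1}}\omega_{x_i}$, with $x_0=0$. Let $u_T$ be the mean of $\omega_T$ when the bonds of $\gamma$ are deleted. Then $\mu(\omega_0\omega_{x_n})=m(t\epsilon_{e_1},\dots,t\epsilon_{e_n})$, where
\[
m(s)=\frac{\sum_Tu_T\prod_{i\notin T}s_i}{\sum_Tu_T\prod_{i\in T}s_i},\qquad u_\emptyset=1 .
\]
So $c(\gamma)/t^n$ is the expected average of $\partial_1\cdots\partial_nm$ over $[-t,t]^n$. For small $t$ this derivative is Lipschitz in $(u_T)_{T\neq\emptyset}\in[-1,1]^{2^n-1}$, with a constant depending only on $n$. It equals $1$ when all these $u_T$ vanish. Since $|u_T-\mu(\omega_T)|\le C_nt$, we get
\[
|c(\gamma)/t^n-1|\le C_n\Big(t+\sum_{T\ne\emptyset}\E|\mu(\omega_T)|\Big).
\]

Choose $\gamma$ as a simple random walk of $n$ steps; it is self-avoiding with probability tending to one. Let $i=\max T$, and condition on the walk up to $v=x_{i-1}$. Put $q=\frac1{2d}\sum_{y\sim v}\omega_y\omega_y'$ for two replicas $\omega,\omega'$. The average of $\mu(\omega_T)^2$ over $x_i$ is at most $(\mu\times\mu)(|q|)$, and $\E(\mu\times\mu)(q^2)\le\chi/(2d)\to0$.

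Thus $c(\gamma)/t^n\to1$ for all but a vanishing fraction of the paths of length $n$. These paths contribute at least $(1-o(1))(2dt^2)^n$ to $\chi$, and $2dt^2\to b^2$.
\end{proof}

\subsection{Spin glasses and blue bonds}\label{sg}

The bounds $\kappa_2\le2.6792$ and $\kappa_3\le4.7387$ of \cite{PT00} give the values $\beta\le0.71$ and $\beta\le0.496$ in the introduction. Since $\kappa_d\le2d-1$, Theorem \ref{unique} applies in every dimension when $2d\beta^2\,\EE J^2\le1$, the couplings being $\beta J_e$.

Pei \cite{P26} proved that blue bonds percolate in both overlap sectors of the periodic limits in the following cases, among others:
\begin{itemize}
\item $\pm1$ couplings with $d=7$ and $\tanh\beta=3/20$;
\item any symmetric law with $0<\EE|J|<\infty$, at $\beta=c/(2d\,\EE|J|)$ with $c>1$ fixed and $d$ large.
\end{itemize}
Condition \eqref{cond} holds in both cases; in the second because $\EE\tanh^2(\beta J)=o(\beta)$. The Gibbs state is therefore unique although blue bonds percolate in the non overlap region. So the converse of the blue bond criterion of \cite{G18} is false, and Theorem \ref{unique} covers temperatures which that criterion cannot reach.

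The natural strengthening of \eqref{new} replaces the expected number of open paths by the probability that there is one:
\[
\EE\Cov(\omega_x,\omega_y)^2\le P(x\leftrightarrow y),
\]
where bonds are open independently with probabilities $\EE\tanh^2(\beta J_e)$. A bound of this form is known for planted couplings, that is, on the Nishimori line \cite{AB20,PW20}. For symmetric couplings we could neither prove nor disprove it. In dimension two it would give decay of correlations for $\tanh^2\beta<1/2$, so it too would leave open whether the critical temperature is zero.

\end{document}
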